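\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={17cm,24cm}]{geometry}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\title{A complexity dichotomy for domination in split graphs\\ with a forbidden induced subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boros, Gurvich, and Milani\v c showed that the dominating set problem and its total and connected variants are solvable in cubic time on split graphs that exclude one particular six-vertex graph. We classify these problems on $F$-free split graphs for every graph $F$. Either they are solvable in time $2^{O(n^{3/4}\log^2 n)}$, or they are \NP-hard and, under the Exponential Time Hypothesis, not solvable in time $2^{o(n)}$. The first case occurs if, for some split partition of $F$, deleting the edges of the clique leaves only paths and subdivided claws that are centered in the clique and have a leg of length at most three. The second case occurs otherwise. The running time is quasi-polynomial if each of these claws has a leg of length one. It is polynomial for two infinite families of graphs $F$, and linear for the graph of Boros, Gurvich, and Milani\v c.
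\end{abstract}

\section{Introduction}\label{sec:intro}

Domination in a split graph is the set cover problem in another form: the vertices of the clique are the sets and the remaining vertices are the elements. It is therefore \NP-hard~\cite{Bertossi}, and one may ask which forbidden induced subgraphs make it easier. For general graphs with one forbidden induced subgraph, the answer is due to Korobitsin~\cite{Korobitsin}. For split graphs, only individual cases appear to be known.

Let $H$ be the tree consisting of two adjacent vertices with two leaves attached to each. Using $1$-Sperner hypergraphs and clique-width, Boros, Gurvich, and Milani\v c~\cite{BGM} solved {\sc Dominating Set}, {\sc Total Dominating Set}, and {\sc Connected Dominating Set} on $H$-free split graphs in time $O(n^3)$. They derived the same bound for $\overline H$-free split graphs from work of Chiarelli and Milani\v c~\cite{CM}. Renjith and Sadagopan~\cite{RS} showed that the closely related Steiner tree problem is polynomial on $K_{1,4}$-free split graphs and \NP-hard on $K_{1,5}$-free ones. Restrictions of other kinds include bounds on the number of traces of a set system~\cite{BKMN} and convexity conditions~\cite{RH}.

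The analogous question for independent sets in general graphs is much better understood. That problem is \NP-hard on $F$-free graphs unless every component of $F$ is a path or a subdivided claw~\cite{Alekseev}, and it is solvable in quasi-polynomial time in all remaining cases~\cite{GLMPPR}. Subdivided claws also form the boundary for our problems, but here some of them give hard classes.

\subsection*{Our results}

A \emph{pattern} of a graph $F$ is obtained by choosing a split partition $(K,I)$ of $F$ and deleting the edges inside $K$; the two sides keep their labels. Let $S_{a,b,c}$ be the subdivided claw with legs of $a$, $b$, and $c$ edges, \emph{with its center in $K$}. A pattern is \emph{tame} if each of its components is a path or some $S_{a,b,c}$ with $\min\{a,b,c\}\le 3$.

\medskip
\noindent{\bf 1.~A dichotomy.} If $F$ has a tame pattern, then the three domination problems are solvable on $F$-free split graphs in time $2^{O(n^{3/4}\log^2n)}$. For every other $F$ they are \NP-hard and, under the Exponential Time Hypothesis (ETH), not solvable in time $2^{o(n)}$ (Theorem~\ref{thm:main}). For example, excluding $S_{3,t,t}$ gives a subexponential algorithm for every $t$, while excluding $S_{4,4,4}$ does not, unless ETH fails.

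\medskip
\noindent{\bf 2.~Quasi-polynomial cases.} If each component of some pattern of $F$ is a path or some $S_{1,b,c}$, then the running time is $2^{(\log n)^{O(1)}}$ (Theorems~\ref{thm:qp} and~\ref{thm:main}). This includes all linear forests.

\medskip
\noindent{\bf 3.~Polynomial cases.} The problems are polynomial if $F$ consists of a clique of any size with at most three leaves attached to each vertex. They are also polynomial on a family of classes extending the $\overline H$-free split graphs (Theorem~\ref{thm:poly}). For $H$-free split graphs we obtain a formula for the domination number and a linear-time algorithm (Corollary~\ref{cor:H}).

\medskip
\noindent{\bf 4.~A decomposition theorem.} The first two results rest on Theorem~\ref{thm:dec}. Roughly, an $S_{3,t,t}$-free instance either has a balanced separator dominated by few sets in its intersection graph, or reduces to much smaller instances by means of weighted matching. We apply the structure theorem of Gartland et al.~\cite{GLMPPR} to the intersection graph. That theorem records which sets intersect, but not in which elements, and this is not enough for set cover. The main new step is to determine the elements.

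\medskip
We do not obtain a dichotomy between polynomial and \NP-hard cases. In particular, when a claw with shortest leg two or three is involved, our bound is only subexponential, and this does not exclude \NP-hardness.

\subsection*{Structure of the paper}

Section~\ref{sec:prelim} contains definitions and the one structural result that we use without proof. Section~\ref{sec:poly} treats the polynomial cases and Section~\ref{sec:hard} the hard ones. Section~\ref{sec:dec} proves the decomposition theorem, and Section~\ref{sec:alg} derives the algorithms and the dichotomy.

\section{Preliminaries}\label{sec:prelim}

\subsection{Preliminaries on split graphs and set systems}

Graphs are finite and simple. For a vertex set $Y$, we write $N[Y]$ for its closed neighborhood and put $N(Y)=N[Y]\setminus Y$. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. By $kM$ we mean $k$ disjoint copies of $M$. The forbidden graph is always fixed, and hidden constants may depend on it.

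\medskip
\noindent{\bf Bigraphs.} A \emph{bigraph} $B$ is a bipartite graph with labeled sides $K$ and $I$. We call the vertices of $K$ \emph{sets} and those of $I$ \emph{elements}, and we identify a set with its neighborhood when we write $a\in s$ or $s\cap r$. A bigraph is \emph{$M$-free} if it has no induced copy of the bigraph $M$ that respects the labels. A \emph{cover} is a family of sets whose union is $I$. The minimum size of a cover is $\tau(B)$, with $\tau(B)=\infty$ if there is none. The \emph{intersection graph} $L(B)$ has vertex set $K$, two sets being adjacent if they share an element.

We call $B$ \emph{reduced} if no two distinct vertices on the same side have nested neighborhoods. If $p\subseteq s$ for distinct sets, we may delete $p$. If $N(b)\subseteq N(a)$ for distinct elements, we may delete $a$. These standard operations preserve $\tau$.

\medskip
\noindent{\bf Split graphs.} A \emph{split partition} of a graph is a partition $(K,I)$ of its vertices into a clique and an independent set. A split partition of $G$ restricts to one of every induced subgraph, which gives the following.

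\begin{observation}\label{obs:free}
Let $B$ be a pattern of a split graph $G$. Then $G$ is $F$-free if and only if $B$ is $M$-free for every pattern $M$ of $F$.
\end{observation}

Let $\gamma$, $\gamma_t$, and $\gamma_c$ denote the minimum sizes of a dominating, total dominating, and connected dominating set. Replacing vertices of $I$ in a dominating set by neighbors gives the next well-known fact; compare~\cite[Section~7]{BGM}.

\begin{observation}\label{obs:dom}
If $G$ is a connected split graph that is not complete and $B$ is a pattern of $G$, then $\gamma(G)=\gamma_c(G)=\tau(B)$ and $\gamma_t(G)=\max\{2,\tau(B)\}$.
\end{observation}

A split graph has at most one component with an edge, and a split partition can be found in linear time~\cite{HS}. It thus suffices to study $\tau$. All our classes are hereditary, so a minimum cover can be recovered from polynomially many values of $\tau$.

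\subsection{Preliminaries on extended strip decompositions}

An \emph{extended strip decomposition}~\cite{CS} of a graph $L$ consists of a graph $R$ and a partition of $V(L)$ into possibly empty \emph{parts} $\eta(x)$, $\eta(xy)$, and $\eta(xyz)$, indexed by the vertices, edges, and triangles of $R$. Each part $\eta(xy)$ has two specified subsets $\eta(xy,x)$ and $\eta(xy,y)$, its \emph{interfaces}. Vertices lying in both are called \emph{full}. For distinct edges $xy$ and $xz$, every vertex of $\eta(xy,x)$ is adjacent to every vertex of $\eta(xz,x)$. Any other edge of $L$ between different parts joins some $\eta(x)$ to some $\eta(xy,x)$, or some $\eta(xyz)$ to a full vertex of one of the three edges of $xyz$. We put
\[
\Pi(x)=\bigcup_{y\in N_R(x)}\eta(xy,x),\qquad
Y_{xy}=\eta(x)\cup\eta(y)\cup\eta(xy)\cup\bigcup_{z}\eta(xyz).
\]
The decomposition is \emph{rigid} if all interfaces are nonempty and $\eta(x)\neq\emptyset$ for every isolated vertex $x$ of $R$. The sets $\eta(x)$ and $Y_{xy}$ are among the so-called particles of the decomposition, and we state the following theorem for them only.

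\begin{theorem}[Gartland, Lokshtanov, Masa\v r\'ik, Pilipczuk, Pilipczuk, and Rz\k a\.zewski~\cite{GLMPPR}]\label{thm:esd}
For every $t$ there are a constant $c_t$ and a polynomial-time algorithm with the following property. Given an $n$-vertex graph $L$ with no induced subdivided claw with three legs of length $t$, and nonnegative vertex weights of total weight $1$, it returns either
\begin{enumerate}
\item a set $X$ of at most $c_t\log n$ vertices such that every component of $L-N[X]$ has weight at most $0.99$, or
\item a rigid extended strip decomposition of $L$ in which every $\eta(x)$ and every $Y_{xy}$ has weight at most $0.5$.
\end{enumerate}
\end{theorem}

\section{Polynomially solvable cases}\label{sec:poly}

Let $T_d$ be the bigraph consisting of one set and its $d$ elements. Let $T^*$ consist of one element and two sets containing it. Then $2T_2$ is the pattern of $H$, and $2T^*$ is the pattern of $\overline H$.

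\begin{theorem}\label{thm:poly}
For every fixed $k$, the value $\tau(B)$ can be computed in polynomial time if $B$ is $kT_3$-free or $kT^*$-free.
\end{theorem}

\begin{proof}
We may assume that a cover exists. Suppose first that $B$ is $kT_d$-free, where $d\in\{2,3\}$. For $U\subseteq I$, let $\rho(U)$ be the least number of parts in a partition of $U$ into parts of size at most $d-1$, each contained in a set. We claim that
\begin{equation}\label{eq:formula}
\tau(B)=\min\Big\{|D_0|+\rho\Big(I\setminus\bigcup D_0\Big): D_0\subseteq K,\ |D_0|<k\Big\}.
\end{equation}
The inequality $\le$ is clear. Let $D$ be a minimum cover. Choose an inclusion-minimal $D_0\subseteq D$ such that the elements missed by $D_0$ can be assigned to members of $D\setminus D_0$ containing them, with at most $d-1$ elements assigned to each. If some $s\in D_0$ had fewer than $d$ elements lying in no other member of $D_0$, we could remove $s$ from $D_0$ and assign these elements to it. Hence $B$ contains $|D_0|\,T_d$, so $|D_0|<k$, and \eqref{eq:formula} follows. For $d=3$, the value $\rho(U)$ is $|U|$ minus the matching number of the graph on $U$ whose edges are the pairs contained in a set. This settles the first case.

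Now let $B$ be $kT^*$-free. We list all minimal covers, in the spirit of Farber's bound for $2K_2$-free graphs~\cite{Farber}. Let $D$ be a minimal cover. For $s\in D$ choose an element $e_s$ covered by no other member of $D$, and let $J=\bigcup_{s\in D}(N(e_s)\setminus\{s\})$. Choose a minimal $D_0\subseteq D$ giving the same union. For each $s\in D_0$, some set of $J$ contains $e_s$ and no other $e_{s'}$ with $s'\in D_0$. These sets, together with $D_0$ and the elements $e_s$ for $s\in D_0$, induce $|D_0|\,T^*$. Thus $|D_0|<k$, and there are only polynomially many candidates for $J$. Finally, $D$ is disjoint from $J$, so it consists exactly of the sets $s$ such that $N(e)\setminus J=\{s\}$ for some element $e$.
\end{proof}

For $k=d=2$ we have $\rho(U)=|U|$, and~\eqref{eq:formula} gives the following improvement of the cubic bound in~\cite{BGM}.

\begin{corollary}\label{cor:H}
Let $G$ be a connected $H$-free split graph that is not complete, with split partition $(K,I)$. Then
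$\gamma(G)=|I|+1-\max_{v\in K}|N(v)\cap I|$.
Minimum dominating, total dominating, and connected dominating sets of $G$ can be found in linear time.
\end{corollary}

\section{Hard cases}\label{sec:hard}

\begin{theorem}\label{thm:hard}
If $F$ has no tame pattern, then the three domination problems are \NP-hard on connected $F$-free split graphs. Under ETH they cannot be solved there in time $2^{o(n)}$, where $n$ is the number of vertices.
\end{theorem}

\begin{proof}
{\sc Vertex Cover} on graphs of maximum degree three is \NP-hard~\cite{GJS} and has no $2^{o(n)}$ algorithm under ETH~\cite{IPZ,JS}. By Observations~\ref{obs:free} and~\ref{obs:dom}, it suffices to reduce it, with a linear increase in size, to computing $\tau$ on bigraphs that avoid all patterns of $F$.

Let $q=|V(F)|$. As in~\cite{Alekseev}, subdivide every edge of the given graph $2q$ times. This raises the vertex cover number by $q$ for each edge. Let $B$ have the vertices of the resulting graph as sets and its edges as elements, so that $\tau(B)$ is its vertex cover number. Every connected subgraph of $B$ on at most $q$ vertices is a path or some $S_{a,b,c}$. We are therefore done unless $F$ has a pattern $M$ all of whose components are of this kind.

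In that case $M$ contains $S_{4,4,4}$, because $M$ is not tame. Every vertex of this copy lies in an induced $2K_2$ of $M$, and hence in an induced $P_4$ of $F$. The path $P_4$ has only one split partition. So \emph{every} pattern of $F$ contains $S_{4,4,4}$, and it remains to make $B$ free of $S_{4,4,4}$.

Replace each three-element set $s=\{a,y_1,y_2\}$ of $B$ by three sets
\[
s_1=\{a,y_1,b_1\},\qquad s_2=\{a,y_2,b_2\},\qquad p=\{b_1,b_2\},
\]
where $b_1$ and $b_2$ are new elements. Each replacement raises $\tau$ by exactly one. Indeed, an old cover is extended by using $s_1,s_2$ in place of $s$, or by adding $p$ if $s$ is not used. Conversely, a new cover contains either just $p$, which covers no old element, or at least two of the three sets, which can be exchanged for $s$.

The center of an induced $S_{4,4,4}$ would now be a set such as $s_1$, with legs starting at $a$, $y_1$, and $b_1$. The last of these legs must be $b_1,p,b_2,s_2$. But $s_2$ is adjacent to $a$, a contradiction.
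\end{proof}

\section{A decomposition theorem for $S_{3,t,t}$-free bigraphs}\label{sec:dec}

Fix $t\ge3$, and put $\kappa=20t$ and $\lambda=\max\{\kappa,c_t\log n\}$.

\begin{theorem}\label{thm:dec}
Let $B$ be an $S_{3,t,t}$-free bigraph on at most $n$ vertices, and let $W\subseteq K$. Suppose that an oracle gives $\tau$ for the induced subgraphs of $B$ containing at most $|W|/10$ members of $W$. Then in polynomial time one can compute either $\tau(B)$, or an induced subgraph $B'$, the integer $\tau(B)-\tau(B')$, and a family $X$ of at most $\lambda$ sets of $B'$ such that every component of $L(B')-N[X]$ contains at most $0.99|W|$ members of $W$.
\end{theorem}

The proof occupies this section. Whenever we delete vertices of $B$, we also delete them from $W$ and start again. We may assume that a cover exists, that $B$ is reduced, and that $W\neq\emptyset$. Write $L=L(B)$. The \emph{weight} of $Y\subseteq K$ is $|Y\cap W|/|W|$, and $Y$ is \emph{small} if its weight is less than $0.01$. By trying all $X$ of size at most $\kappa$, we may assume that
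\begin{equation}\label{eq:big}
L-N[X]\text{ has a component of weight greater than }0.99\text{ whenever }|X|\le\kappa .
\end{equation}
In particular, all components of $L$ but one are small. We solve those with the oracle and delete them, so we may assume that $L$ is connected.

An induced tree of $L$ becomes an induced tree of $B$ if we subdivide each edge by a common element of its ends: such an element lies in no third set of the tree, since that would give a triangle. We call this \emph{lifting}. It shows that $L$ has no induced subdivided claw with three legs of length $t$. Apply Theorem~\ref{thm:esd} to $L$. Its first outcome finishes the proof, so assume that it returns a decomposition $(R,\eta)$.

\subsection{A normal form}

Cleaning the decomposition, and using the weights to orient the small separations of $R$, are ideas from~\cite{GLMPPR}. We give the details of the version that we need.

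Call a decomposition \emph{good} if $R$ has no isolated vertices, all interfaces are nonempty, and every $Y_{xy}$ is small. If the interfaces are nonempty, then $N_L(Y_{xy})$ is dominated by one vertex of $\eta(xy,x)$ and one of $\eta(xy,y)$. By~\eqref{eq:big}, each $Y_{xy}$ of weight at most $0.99$ is then small. If $x$ is isolated and $\eta(x)\ne K$, then $\eta(x)$ is empty, since $L$ is connected. Thus the decomposition from Theorem~\ref{thm:esd} is good. Note that $R$ is connected in every good decomposition.

Consider a good decomposition in which $R$ has minimum degree at least two, and let $Z\subseteq V(R)$ with $|Z|\le\kappa/2$. The \emph{region} of a component $C$ of $R-Z$ is the union of the parts whose index has a vertex in $C$. Different components have disjoint regions. Every component of $L-\bigcup_{z\in Z}\Pi(z)$ lies in one region or in one part, and parts are small. Each $\Pi(z)$ is dominated by two vertices. By~\eqref{eq:big}, exactly one component of $R-Z$ therefore has a region of weight greater than $0.99$. We denote it by $C(Z)$. We will use two immediate facts without comment: $C(Z\cup Z')\subseteq C(Z)\cap C(Z')$, and a component of $R-Z$ that contains some $C(Z')$ equals $C(Z)$.

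A \emph{rung} of $xy$ is an induced path in $L[\eta(xy)]$ that meets $\eta(xy,x)$ exactly in one end and $\eta(xy,y)$ exactly in the other. It may be a single full vertex.

\begin{lemma}\label{lem:normal}
In polynomial time we can obtain a good decomposition in which every interface vertex is an end of a rung, $R$ has minimum degree at least two, and $C(Z)=V(R)\setminus Z$ whenever $|Z|\le2$.
\end{lemma}

\begin{proof}
We apply the following operations as long as one of them changes the decomposition, and we discard isolated vertices of $R$.

(1) Choose an edge $xy$. Repeatedly move to $\eta(x)$ a component of $L[\eta(xy)\setminus\eta(xy,x)]$ that misses $\eta(xy,y)$, or a non-full vertex of $\eta(xy,x)$ with no neighbor in $\eta(xy)\setminus\eta(xy,x)$. Do the same with $x$ and $y$ exchanged, until no move is possible. If $\eta(xy)$ is now empty, delete the edge $xy$ and move each $\eta(xyz)$ to $\eta(z)$. Otherwise both interfaces are nonempty, and each of their vertices is an end of a rung.

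(2) If $y$ has $x$ as its only neighbor, move $\eta(xy)\cup\eta(y)$ to $\eta(x)$ and delete $y$.

(3) Suppose that $R$ has minimum degree at least two, $|Z|\le2$, and $\Delta\neq C(Z)$ is a component of $R-Z$. Delete $\Delta$. If $N(\Delta)=\{x\}$, move the region of $\Delta$ to $\eta(x)$. If $N(\Delta)=\{x,y\}$, move it to $\eta(xy)$, creating the edge $xy$ if necessary. In this case add the old interfaces $\eta(xv,x)$ with $v\in\Delta$ to $\eta(xy,x)$, and likewise for $y$.

Each operation preserves the adjacency rules of a decomposition, keeps the interfaces nonempty, and moves only a small set of vertices. Hence every new $\eta(x)$ or $Y_{uv}$ lies in a union of at most three small sets. By the remarks above, the discarded vertices have empty parts and the new decomposition is good. Operations (2) and (3) decrease $|V(R)|$, while (1) decreases $\sum_{xy}|\eta(xy)|$. So there are polynomially many steps.
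\end{proof}

From now on the decomposition is as in Lemma~\ref{lem:normal}.

\subsection{Disjoint paths}

For disjoint $S,O\subseteq V(R)$, the \emph{rank of $S$ over $O$} is the least size of a set $T$ with $S\cap C(O\cup T)=\emptyset$. This is a version of the rank function of a tangle~\cite{GM10}. By Lemma~\ref{lem:normal}, any two vertices have rank two over a third, and any four vertices have rank at least three over $\emptyset$.

\begin{lemma}\label{lem:paths}
Let $|S|\le4$ and $|O|\le1$, and let $j$ be the rank of $S$ over $O$. Then $R$ has $j$ disjoint paths with at least $t$ edges each, whose first vertices lie in $S$ and whose other vertices lie in $C(O\cup S)$.
\end{lemma}

\begin{proof}
We describe one step, in which we allow $|O|\le 4t+1$. Among the sets $T$ of size $j$ with $S\cap C(O\cup T)=\emptyset$, choose one for which $C=C(O\cup T)$ is inclusion-minimal. Then $C\subseteq C(O\cup S)$. By the minimality of $j$, every vertex of $T$ has a neighbor in $C$.

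If $|Z|<j$, then $C(O\cup Z)$ contains a path from $S$ to $C$, and this path meets $T$ before entering $C$. By Menger's theorem, $R-O-C$ contains $j$ disjoint paths from $S$ to $T$, each meeting $S$ only in its first vertex. Their other vertices are joined to $C$ in $R-O-S$, and so lie in $C(O\cup S)$.

Choose any $v\in T$ and extend its path by a neighbor $u\in C$ of $v$. Put $S'=(T\setminus\{v\})\cup\{u\}$ and $O'=O\cup\{v\}$. We claim that $S'$ has rank $j$ over $O'$. Otherwise some $C(O'\cup Z)$ with $|Z|<j$ misses $S'$. It then avoids $O\cup T$ and meets $C$, so it lies in $C\setminus\{u\}$. Thus $Z\cup\{v\}$ contradicts the choice of $T$.

The set $C(O'\cup S')$ lies in $C\setminus\{u\}$ and is disjoint from the paths built so far. We can therefore repeat the step with $S'$ and $O'$, each time extending a shortest path. At most $4t$ steps are needed, and all arguments of $C(\cdot)$ have size at most $4t+13\le\kappa/2$.
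\end{proof}

Three neighbors of $x$, or the corresponding edges at $x$, are \emph{independent} if the neighbors have rank three over $\{x\}$, and \emph{dependent} otherwise.

\begin{lemma}\label{lem:indep}
Any two neighbors of $x$ belong to an independent triple. If two triples of neighbors of $x$ are dependent and have two members in common, then every triple in their union is dependent.
\end{lemma}

\begin{proof}
Fix two neighbors $y_1,y_2$. Consider the sets $Z\subseteq V(R)\setminus\{x\}$ with $|Z|\le2$ and $y_1,y_2\notin C(\{x\}\cup Z)$. Let $C_1$ and $C_2$ be the components given by two such sets. With neighborhoods taken in $R-x$, submodularity gives
\[
|N(C_1\cap C_2)|+|N(C_1\cup C_2)|\le |N(C_1)|+|N(C_2)|\le4 .
\]
The set $C_1\cup C_2$ is connected and misses $y_1$ and $y_2$, which have rank two over $\{x\}$. Hence it has at least two neighbors. So $Z=N(C_1\cap C_2)$ has size at most two, and $C(\{x\}\cup Z)\subseteq C_1\cap C_2$.

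It follows that for a single set $Z$ of this kind, $C(\{x\}\cup Z)$ misses every $y$ for which $\{y_1,y_2,y\}$ is dependent. This proves the second assertion. Since $x\in C(Z)$, the vertex $x$ has a neighbor in $C(\{x\}\cup Z)$, which proves the first.
\end{proof}

\subsection{The sets at a vertex}

The members of $\eta(xy,x)$ are called \emph{terminals at $x$, on the edge $xy$}. Terminals at $x$ on different edges intersect. Concatenating rungs along a path $x,y,\ldots$ of $R$ gives an induced path of $L$. It may start at any prescribed terminal $s$ at $x$ on $xy$, and it has no other vertex in $\Pi(x)$. We call its lift a \emph{tail} of $s$.

By Lemma~\ref{lem:paths}, terminals at $x$ on two different edges, or on three independent edges, have pairwise anticomplete tails of length at least $t$. A set of $\eta(x)$ has no neighbor on these tails. An element lying in two of the terminals, or in a set of $\eta(x)$, has no neighbor on them other than terminals.

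\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(a)] If $s_1,s_2,s_3$ are terminals at $x$ on independent edges, then $s_1\cap s_2\subseteq s_3$ or $s_1\cap s_3\subseteq s_2$.
\item[(b)] Let $s,r$ be terminals at $x$ on different edges, and let $p\in\eta(x)$. If $s\cap r\not\subseteq p$ and $s\cap p\not\subseteq r$, then $p\subseteq s\cup r$.
\item[(c)] All parts $\eta(xyz)$ are empty.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise take $a\in(s_1\cap s_2)\setminus s_3$ and $b\in(s_1\cap s_3)\setminus s_2$. Together with the three tails, they give an $S_{t,t,t}$ centered at $s_1$.

(b) Otherwise take $a\in(s\cap r)\setminus p$, $b\in(s\cap p)\setminus r$, and $g\in p\setminus(s\cup r)$. Then $s$ is the center of an $S_{3,t,t}$. Its legs are $b,p,g$, the tail of $s$, and $a$ followed by the tail of $r$.

(c) Otherwise, as $L$ is connected, some $p\in\eta(xyz)$ meets a full set $s$, say of $xy$. Lemma~\ref{lem:paths} gives disjoint paths from $x$ and $y$ that avoid $z$. Their rungs form, with $s$, an induced path of $L$ on which $p$ meets only $s$. Take $b\in p\cap s$ and, since $B$ is reduced, $g\in p\setminus s$. The lifted path and $b,p,g$ contain an $S_{3,t,t}$.
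\end{proof}

The sets containing a given element form a clique of $L$, and pairwise intersecting edges of $R$ form a star or a triangle. Hence every element $e$ is of exactly one of the following kinds:
\begin{itemize}
\item $e$ is \emph{private} to an edge $xy$, meaning that $N(e)\subseteq\eta(xy)$;
\item $e$ is a \emph{hub element} of a vertex $x$, meaning that it is not private and $N(e)\subseteq\Pi(x)\cup\eta(x)$;
\item $e$ is a \emph{triangle element} of $xyz$, meaning that $N(e)$ consists of full sets of $xy$, $xz$, and $yz$, with at least one from each edge.
\end{itemize}
Let $U_x$ be the set of hub elements of $x$. Sets of $\eta(x)$ are contained in $U_x$. The \emph{trace} of a terminal $s$ at $x$ is $s\cap U_x$.

By Lemma~\ref{lem:local}(a), three terminals at $x$ on independent edges can be numbered so that $s_1\cap s_2=s_1\cap s_3$. Their common intersection is thus nonempty, and it lies in $U_x$. By Lemma~\ref{lem:indep}, any two terminals at $x$ on different edges therefore share a hub element of $x$.

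The next lemma is the central step of the proof.

\begin{lemma}\label{lem:traces}
No three terminals at $x$ on three different edges have pairwise different traces.
\end{lemma}

\begin{proof}
Suppose first that there are such terminals $s_1,s_2,s_3$ on independent edges $e_1,e_2,e_3$. Choose them so that $J=s_1\cap s_2\cap s_3$ is as small as possible, and number them so that $s_1\cap s_2=s_1\cap s_3=J$. By the symmetry between $s_2$ and $s_3$, we may assume that some $b\in U_x$ lies in $s_2\setminus s_3$. Then $b\notin s_1$. Take $a\in J$. Since $B$ is reduced, some set $p$ contains $b$ but not $a$. As $b\in U_x$, we have $p\in\eta(x)\cup\Pi(x)$.

If $p\in\eta(x)$, then Lemma~\ref{lem:local}(b) gives $p\subseteq s_2\cup s_1$ and $p\subseteq s_2\cup s_3$. Hence $p\subseteq s_2\cup J=s_2$, which is impossible in a reduced bigraph.

Suppose that $p$ is a terminal on an edge $e\neq e_2$. By Lemma~\ref{lem:indep}, the edges $e_2,e,e_i$ form an independent triple for some $i\in\{1,3\}$. But $a\in(s_2\cap s_i)\setminus p$ and $b\in(s_2\cap p)\setminus s_i$, contrary to Lemma~\ref{lem:local}(a).

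So $p$ is a terminal on $e_2$. Since $a\in(s_1\cap s_3)\setminus p$, the terminals $s_1,p,s_3$ have pairwise different traces, and their intersection lies in $J\setminus\{a\}$. This contradicts the choice of $J$.

Finally, suppose that $e_1,e_2,e_3$ are dependent. By Lemma~\ref{lem:indep}, some fourth edge at $x$ forms an independent triple with any two of them. A terminal on that edge differs in trace from at least two of $s_1,s_2,s_3$, and we are in the previous case.
\end{proof}

Form a bipartite graph by joining each edge at $x$ to the traces of its terminals at $x$. By Lemma~\ref{lem:traces} it has no matching of size three, so by K\H onig's theorem it has a vertex cover of size at most two. There are at least three edges at $x$, and each has a terminal. Hence one of the following holds:
\begin{enumerate}
\item[(i)] there are an edge $o(x)$ at $x$ and a set $A_x\subseteq U_x$ such that all terminals at $x$ on edges other than $o(x)$ have trace $A_x$;
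\item[(ii)] the terminals at $x$ have exactly two different traces.
\end{enumerate}

\begin{lemma}\label{lem:two}
In case {\rm(ii)}, two oracle calls suffice to find a vertex whose deletion preserves $\tau(B)$.
\end{lemma}

\begin{proof}
Choose terminals $s,r$ at $x$ on different edges with different traces $A,A'$. There is an element $a\in A\cap A'$, and it lies in all terminals at $x$. We may assume that there is some $b\in A\setminus A'$. Let $p$ be a set containing $b$ but not $a$. Then $p\in\eta(x)$, and $p\subseteq A\cup A'$ by Lemma~\ref{lem:local}(b). Let $B_x$ be the subgraph induced by $\eta(x)\cup U_x$. We ask the oracle for $\tau(B_x)$ and $\tau(B_x-a)$.

If the two values are equal, possibly both infinite, we delete $a$. Indeed, a minimum cover of $B-a$ that contains a terminal at $x$ covers $a$. If it contains none, its members in $\eta(x)$ can be replaced by a minimum cover of $B_x$.

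Otherwise $\tau(B_x)>\tau(B_x-a)$, and we delete $p$. To justify this, let $D$ be a minimum cover of $B$. If $D$ contains no terminal at $x$, replace $D\cap\eta(x)$ by a minimum cover of $B_x-a$ and one terminal at $x$. So we may assume that $D$ contains such a terminal. If $p\in D$, replace $p$ by a terminal with the other trace.
\end{proof}

We may thus assume that (i) holds at every vertex. Each $A_x$ is nonempty, and a hub element of $x$ shared by terminals on two different edges lies in $A_x$.

\begin{lemma}\label{lem:triangle}
Let $s\in\eta(xy)$ contain a triangle element $c$ of $xyz$. Then $s$ contains $A_x\cup A_y$, and all its other elements are triangle elements of $xyz$.
\end{lemma}

\begin{proof}
We first show that $A_x\subseteq s$; the proof for $A_y$ is the same. This is clear unless $xy=o(x)$. In that case take a set $s'\in\eta(xz)$ containing $c$, and a terminal $r$ at $x$ on an edge forming an independent triple with $xy$ and $xz$. Since $c\in(s'\cap s)\setminus r$, Lemma~\ref{lem:local}(a) gives $A_x\subseteq s'\cap r\subseteq s$. This part of the lemma now holds for all sets containing a triangle element.

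Next, suppose that $s$ contains a triangle element $b$ of $xyw$, where $w\neq z$. Apply Lemma~\ref{lem:paths} to $\{x,y,z,w\}$. We get disjoint paths starting at three of these vertices and containing no other of the four. By symmetry, we may assume that two of the paths start at $x$ and $z$. Choose $s'\in\eta(yz)$ containing $c$, choose $p\in\eta(yw)$ containing $b$, and take $g\in A_w\subseteq p$. The rungs along the two paths form an induced path of $L$ together with $s$ and $s'$. Lift it, using $c$ between $s$ and $s'$. On this path $p$ meets only $s$ and $s'$. Moreover, $c\notin p$, $b\notin s'$, and $g\notin s\cup s'$. Hence $b,p,g$ is the short leg of an $S_{3,t,t}$ centered at $s$, a contradiction.

Finally, suppose that some $b\in s\setminus(A_x\cup A_y)$ is private to $xy$ or lies in $U_x\cup U_y$. If $b\in U_v$, where $v\in\{x,y\}$, then $o(v)=xy$. So every set containing $b$ lies in $\eta(xy)$, or in $\eta(v)$ for an end $v$ with $o(v)=xy$.

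Take $s'$ as before, and take disjoint paths from $x$ and $z$ that avoid $y$. Their rungs give an induced path $\ldots,r,s,s',\ldots$ of $L$, where $r$ is a terminal at $x$. Lift it, using some $a\in A_x$ between $r$ and $s$, and $c$ between $s$ and $s'$. Let $p$ be a set containing $b$ but not $a$, and let $g\in p\setminus s$. By the first part of the proof, $p$ has no triangle element. It can meet only the sets $r,s,s'$ of the path, so it contains no element of the lifted path.

The elements of $p\cap r$ are hub elements of $x$, and they lie in $A_x$. Indeed, either $p$ and $r$ are terminals on different edges, or $p\in\eta(x)$, in which case $o(x)=xy$ and $r$ has trace $A_x$. In the same way $p\cap s'\subseteq A_y$. Since neither $b$ nor $g$ lies in $A_x\cup A_y$, neither lies in $r\cup s'$. Again $b,p,g$ is the short leg of an $S_{3,t,t}$.
\end{proof}

\subsection{Reduction to matching}

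We partition $V(B)$ into \emph{pieces}. The piece of an edge $xy$ consists of the sets of $\eta(xy)$ without triangle elements, the elements private to $xy$, and $\eta(v)\cup U_v$ for each end $v$ with $o(v)=xy$. A triangle that has triangle elements also gives a piece, consisting of these elements and the sets containing them. Let $T(Q)$ be the vertex set of the edge or triangle defining the piece $Q$. By (i) and Lemma~\ref{lem:triangle}, if a set of $Q$ contains an element of another piece, then that element lies in some $A_v$ with $v\in T(Q)$, and the set contains all of $A_v$.

For $Y\subseteq T(Q)$, let $f_Q(Y)$ be the least number of sets of $Q$ needed to cover $\bigcup_{v\in Y}A_v$ and all elements of $Q$ outside $\bigcup_{v\in T(Q)}A_v$. If this is impossible, put $f_Q(Y)=n+1$. The sets of $Q$ have weight less than $0.03$, so the oracle gives these values. Then
\begin{equation}\label{eq:assign}
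\tau(B)=\min\sum_Q f_Q(Y_Q),
\end{equation}
where the minimum is over all ways of assigning each $v\in V(R)$ to one piece $Q$ with $v\in T(Q)$, and $Y_Q$ is the set of vertices assigned to $Q$. Indeed, the partial covers for an assignment combine to a cover. Conversely, given a cover, assign $v$ to a piece in which some set of the cover contains $A_v$. If there is no such piece, assign it to the piece of $o(v)$.

As is done for independent sets in~\cite{CPPT}, we express~\eqref{eq:assign} as a matching problem. Start with the vertices of $R$, which are \emph{mandatory}. For each piece $Q$, write $f=f_Q$ and add the following gadget. It has an optional vertex $u_v$ and an edge $vu_v$ for every $v\in T(Q)$.
\begin{itemize}
\item Let $T(Q)=\{x,y\}$. Give $vu_v$ the cost $f(\{v\})-f(\emptyset)$, and put $d=f(\{x,y\})-f(\{x\})-f(\{y\})+f(\emptyset)$. If $d\le0$, add an edge $xy$ of cost $f(\{x,y\})-f(\emptyset)$. If $d>0$, add a mandatory vertex joined to $u_x$ and $u_y$ at cost $0$, and to a new optional vertex at cost $d$.
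\item Let $|T(Q)|=3$. Give $vu_v$ the cost $0$. Add a mandatory vertex joined to each $u_v$ at cost $f(T(Q)\setminus\{v\})$, and to a new optional vertex at cost $f(T(Q))$.
\end{itemize}
Suppose that exactly the vertices of $Y\subseteq T(Q)$ are matched by edges of the gadget. In the first case, the least cost of the gadget is $f(Y)-f(\emptyset)$. In the second case it is the least $f(Y')$ over $Y'\supseteq Y$ with $|Y'|\ge2$. This equals $f(Y)$, because the piece has a triangle element to be covered and each of its sets contains two of the three sets $A_v$.

A minimum-cost matching covering all mandatory vertices can be found in polynomial time~\cite{Edmonds}, and it determines $\tau(B)$. Since every restart deletes a vertex, this completes the proof of Theorem~\ref{thm:dec}.\qed

\section{Consequences for domination problems}\label{sec:alg}

Throughout this section, $n$ is the number of vertices of the original input. To \emph{branch on} a set $s$ is to use the identity $\tau(B)=\min\{\tau(B-s),\,1+\tau(B-N[s])\}$. In the second alternative, $s$ is \emph{taken}. Repeated branching replaces $B$ by a list of induced subgraphs. If at most $h$ sets are taken along each branch, the list has $n^{O(h)}$ members. A set of vertices \emph{survives} in a subgraph if it is contained in it.

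\subsection{Branching}

The following lemma adapts the branching on heavy vertices of Gartland and Lokshtanov~\cite{GL} and of Pilipczuk, Pilipczuk, and Rz\k a\.zewski~\cite{PPR}. The difference is that we can branch only on one side of the bigraph. Fix a constant $k$. A \emph{fragment} is a nonempty set $P$ of at most $k$ vertices of $B$ in which every element has a neighbor.

\begin{lemma}\label{lem:light}
Let $P$ be a random fragment with a given distribution, and let $0<\varepsilon<1$. By branching, we can replace $B$ by $n^{O(\varepsilon^{-1}\log n)}$ subgraphs in each of which, for every vertex $v$, the probability that $P$ survives and meets $N[v]$ is at most $\varepsilon$.
\end{lemma}

\begin{proof}
Call a vertex \emph{heavy} if it violates the conclusion. Deleting vertices creates no heavy vertex. If some set is heavy, branch on it. Taking it lowers the probability that $P$ survives by more than $\varepsilon$.

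Otherwise suppose that there are $h>0$ heavy elements. Each of them has a neighbor in a surviving $P$ with probability greater than $\varepsilon$. Hence some surviving fragment is adjacent to more than $\varepsilon h$ of them, and one of its sets contains more than $\varepsilon h/k$ of them. Branch on this set. In total, $O(\varepsilon^{-1}\log n)$ sets are taken along each branch.
\end{proof}

\begin{corollary}\label{cor:kill}
Let $\mathcal F$ be a family of fragments with no $q$ pairwise anticomplete members. By branching, we can replace $B$ by $n^{O(q^2\log^2n)}$ subgraphs in which no member of $\mathcal F$ survives.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:light} to the uniform distribution on $\mathcal F$, with $\varepsilon=1/(2kq^2)$. Suppose that more than half of $\mathcal F$ survives in one of the subgraphs. Two independent random survivors then fail to be anticomplete with probability at most $2k\varepsilon$. So $q$ of them are pairwise anticomplete with positive probability, a contradiction. Thus $\mathcal F$ is halved, and $O(\log n)$ repetitions suffice.
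\end{proof}

Suppose that $M$ has $q$ components, each an induced subgraph of $S_{a,t,t}$. An $M$-free bigraph has no $q$ pairwise anticomplete copies of $S_{a,t,t}$. Corollary~\ref{cor:kill} therefore reduces it to $n^{O(\log^2n)}$ bigraphs that are $S_{a,t,t}$-free. We use this for $a=3$ and for $a=1$.

\subsection{The algorithms}

\begin{theorem}\label{thm:subexp}
If $M$ is tame, then $\tau$ can be computed on $M$-free bigraphs in time $2^{O(n^{3/4}\log^2n)}$.
\end{theorem}

\begin{proof}
We may assume that $B$ is $S_{3,t,t}$-free for some fixed $t\ge3$. As in~\cite{Bacso}, we begin by lowering the degrees. Branch on sets with at least $n^{1/4}$ elements as long as there are any. At most $n^{3/4}$ sets are taken along each branch. At most $n^{5/4}$ edges remain, so at most $n^{3/4}$ elements lie in $n^{1/2}$ or more sets. For each of these elements that is still uncovered, try all ways of taking a set that contains it. We obtain $n^{O(n^{3/4})}$ instances in which the intersection graph has maximum degree at most $n^{3/4}$. This property is inherited by induced subgraphs.

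Given such an instance with $m\ge1$ sets, apply Theorem~\ref{thm:dec} with $W=K$, answering oracle calls recursively. If it returns $B'$ and $X$, branch on all $O(n^{3/4}\log n)$ sets in the closed neighborhood of $X$ in $L(B')$. Every component of every resulting bigraph has at most $0.99m$ sets and is solved recursively. The recursion has depth $O(\log n)$, and each call makes $2^{O(n^{3/4}\log n)}$ further calls.
\end{proof}

\begin{theorem}\label{thm:qp}
If every component of $M$ is a path or some $S_{1,b,c}$, then $\tau$ can be computed on $M$-free bigraphs in time $2^{(\log n)^{O(1)}}$.
\end{theorem}

\begin{proof}
We may assume that $B$ is $S_{1,t,t}$-free for some fixed $t\ge3$. Put $k=2t+5$ and $\delta=1/(1000\lambda)$. We describe a \emph{stage}, which reduces an instance with at most $m$ sets to quasi-polynomially many instances with at most $(1-\delta/2)m$ sets. The recursion then has $O(\log^2n)$ stages along each branch, and the theorem follows.

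A \emph{ball} is the family of all sets at distance at most $t+2$ in $B$ from a given set. For sets $u$ and $v$, let $\beta(u,v)$ be the number of induced paths from $u$ to $v$ with at most $k$ vertices. Following~\cite{PPR}, we use the potential
\[
\Phi=\sum_{u,v\in K}\ln\big(1+\beta(u,v)\big)=O(m^2\log n),
\]
which does not increase when vertices are deleted.

\medskip
\noindent\emph{Case 1: some ball $W$ has at least $\delta m$ members.}
Choose $u,v\in W$ uniformly and independently, and let $P$ be chosen uniformly among the $\beta(u,v)\ge1$ paths. Apply Lemma~\ref{lem:light} with $\varepsilon=c\lambda^{-3}$, where $c>0$ is a sufficiently small constant. To each resulting subgraph apply Theorem~\ref{thm:dec}, with the surviving members of $W$. The oracle is called on instances with at most $(1-0.9\delta)m$ sets, as required. Suppose that the theorem returns $B'$ and $X$.

We claim that $P$ survives in $B'$ with probability less than $1-\varepsilon$. Suppose not. With probability at least $0.01$, the sets $u$ and $v$ do not lie in a common component of $L(B')-N[X]$. In that event a surviving $P$ contains a set of $N_{L(B')}[X]$. Hence there is some $s\in X$ for which the following event $E$ has probability $\Omega(1/\lambda)$: the path $P$ survives, avoids $N[s]$, and is adjacent in $B'$ to an element of $s$. When $E$ holds, fix such an element $a(P)$.

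For $i=1,2,3$, choose $u_{i,0},\ldots,u_{i,t}\in W$ uniformly and independently. Let $P_{i,j}$ be a random path from $u_{i,j-1}$ to $u_{i,j}$, chosen as above. Two of these paths are independent unless they are consecutive in the same sequence. With probability $1-O(\varepsilon)$, all of the following hold:
\begin{itemize}
\item all the paths survive in $B'$ and avoid $N[s]$;
\item any two independent paths are anticomplete;
\item whenever $a(P_{i,1})$ is defined, it is anticomplete to every path independent of $P_{i,1}$.
\end{itemize}
With probability $\Omega(\lambda^{-3})$, the event $E$ holds for all three paths $P_{i,1}$. By the choice of $c$, some outcome has all these properties. Let $G_i$ be the subgraph induced by $a(P_{i,1})$ and $P_{i,1},\ldots,P_{i,t}$. The three graphs $G_i$ are connected and pairwise anticomplete, and $a(P_{i,1})$ is the only neighbor of $s$ in $G_i$. A shortest path in $G_i$ from this element to $P_{i,t}$ has at least $t$ vertices. So $s$ is the center of an $S_{t,t,t}$, a contradiction. This proves the claim.

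For $\beta\ge1$ and $0\le\beta'\le\beta$ we have $\ln(1+\beta)-\ln(1+\beta')\ge(\beta-\beta')/(2\beta)$. By the claim, passing from $B$ to $B'$ therefore lowers $\Phi$ by at least $\varepsilon\delta^2m^2/2$. We continue the same stage with $B'$. Along each branch of a stage, Case~1 occurs only $(\log n)^{O(1)}$ times.

\medskip
\noindent\emph{Case 2: every ball has fewer than $\delta m$ members.}
Apply Theorem~\ref{thm:dec} with $W=K$, and suppose that it returns $B'$ and $X$. Put $\Sigma=N_{L(B')}[X]$. A \emph{crossing} is an induced path $v_1,\ldots,v_t,r,b$ of $B'$ such that $r\in\Sigma$ and none of $v_1,\ldots,v_t$ is in $\Sigma$. No element among the $v_j$ lies in a set of $X$, since each has a neighbor among the $v_j$. Thus $r\notin X$, and we assign the crossing to some $s\in X$ that meets $r$.

Suppose that three pairwise anticomplete crossings, ending in $r_i,b_i$ for $i=1,2,3$, are assigned to the same $s$. If two of the $r_i$, say $r_1$ and $r_2$, share an element $a\in s$, then $r_1$ is the center of an $S_{1,t,t}$. Its short leg is $b_1$. One long leg runs back along the first crossing, and the other runs through $a$ and $r_2$ and back along the second. Otherwise choose $a_i\in r_i\cap s$ for each $i$. Then $s$ is the center of an $S_{t,t,t}$ whose legs run through $a_i$ and $r_i$ and back along the crossings. Both cases are impossible. So there are no $2\lambda+1$ pairwise anticomplete crossings, and we destroy all crossings by Corollary~\ref{cor:kill}.

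Call a set \emph{far} if its distance from $X$ in $B'$ exceeds $t+2$. At most $\lambda\delta m=0.001m$ sets are not far. Consider two far sets in the same component of a resulting bigraph, and an induced path joining them. If the path met $\Sigma$, then its first set in $\Sigma$, the $t$ preceding vertices, and the next vertex would form a surviving crossing. Hence the two sets lie in the same component of $L(B')-\Sigma$. Every component of a resulting bigraph therefore has at most $0.991m$ sets, which ends the stage.
\end{proof}

\subsection{The dichotomy}

Observations~\ref{obs:free} and~\ref{obs:dom} and Theorems~\ref{thm:poly}, \ref{thm:hard}, \ref{thm:subexp}, and~\ref{thm:qp} together give our main result.

\begin{theorem}\label{thm:main}
Let $F$ be any graph. Consider {\sc Dominating Set}, {\sc Total Dominating Set}, and {\sc Connected Dominating Set} on $n$-vertex $F$-free split graphs.
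\begin{enumerate}
\item If $F$ has no tame pattern, then the problems are \NP-hard and, under ETH, not solvable in time $2^{o(n)}$.
\item If $F$ has a tame pattern, then they are solvable in time $2^{O(n^{3/4}\log^2n)}$.
\item If $F$ has a pattern each of whose components is a path or some $S_{1,b,c}$, then they are solvable in quasi-polynomial time.
\item If $F$ has a pattern that is an induced subgraph of $kT_3$ or $kT^*$ for some $k$, then they are solvable in polynomial time.
\end{enumerate}
\end{theorem}

Under ETH, the problems thus have $2^{o(n)}$ algorithms on $F$-free split graphs exactly when $F$ has a tame pattern. It remains open whether every tame pattern admits a quasi-polynomial, or even a polynomial, algorithm. For the former, the only missing step is Case~2 in the proof of Theorem~\ref{thm:qp}, since Theorem~\ref{thm:dec} and Case~1 apply to all $S_{3,t,t}$-free bigraphs.

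\begin{thebibliography}{99}\small

\bibitem{Alekseev} V.~E. Alekseev. The effect of local constraints on the complexity of determination of the graph independence number. In \emph{Combinatorial-Algebraic Methods in Applied Mathematics}, 3--13, 1982 (in Russian).

\bibitem{Bacso} G.~Bacs\'o, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, Zs.~Tuza, and E.~J. van Leeuwen. Subexponential-time algorithms for maximum independent set in $P_t$-free and broom-free graphs. \emph{Algorithmica} 81, 2019.

\bibitem{Bertossi} A.~A. Bertossi. Dominating sets for split and bipartite graphs. \emph{Inform. Process. Lett.} 19:37--40, 1984.

\bibitem{BGM} E.~Boros, V.~Gurvich, and M.~Milani\v c. Characterizing and decomposing classes of threshold, split, and bipartite graphs via $1$-Sperner hypergraphs. arXiv:1805.03405, 2018.

\bibitem{BKMN} K.~Bringmann, L.~Kozma, S.~Moran, and N.~S. Narayanaswamy. Hitting Set for hypergraphs of low VC-dimension. arXiv:1512.00481, 2015.

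\bibitem{CM} N.~Chiarelli and M.~Milani\v c. Linear separation of connected dominating sets in graphs. \emph{Ars Math. Contemp.} 16, 2019.

\bibitem{CPPT} M.~Chudnovsky, M.~Pilipczuk, M.~Pilipczuk, and S.~Thomass\'e. Quasi-polynomial time approximation schemes for the maximum weight independent set problem in $H$-free graphs. In \emph{Proc. SODA}, 2020.

\bibitem{CS} M.~Chudnovsky and P.~Seymour. The three-in-a-tree problem. \emph{Combinatorica} 30, 2010.

\bibitem{Edmonds} J.~Edmonds. Maximum matching and a polyhedron with $0,1$-vertices. \emph{J. Res. Nat. Bur. Standards} 69B, 1965.

\bibitem{Farber} M.~Farber. On diameters and radii of bridged graphs. \emph{Discrete Math.} 73, 1989.

\bibitem{GJS} M.~R. Garey, D.~S. Johnson, and L.~Stockmeyer. Some simplified NP-complete graph problems. \emph{Theoret. Comput. Sci.} 1:237--267, 1976.

\bibitem{GL} P.~Gartland and D.~Lokshtanov. Independent set on $P_k$-free graphs in quasi-polynomial time. In \emph{Proc. FOCS}, 2020.

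\bibitem{GLMPPR} P.~Gartland, D.~Lokshtanov, T.~Masa\v r\'ik, M.~Pilipczuk, M.~Pilipczuk, and P.~Rz\k a\.zewski. Maximum weight independent set in graphs with no long claws in quasi-polynomial time. In \emph{Proc. STOC}, 2024. arXiv:2305.15738.

\bibitem{HS} P.~L. Hammer and B.~Simeone. The splittance of a graph. \emph{Combinatorica} 1, 1981.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.} 63, 2001.

\bibitem{JS} D.~S. Johnson and M.~Szegedy. What are the least tractable instances of Max Independent Set? In \emph{Proc. SODA}, 1999.

\bibitem{Korobitsin} D.~V. Korobitsin. On the complexity of domination number determination in monogenic classes of graphs. \emph{Discrete Math. Appl.} 2, 1992.

\bibitem{PPR} M.~Pilipczuk, M.~Pilipczuk, and P.~Rz\k a\.zewski. Quasi-polynomial-time algorithm for independent set in $P_t$-free graphs via shrinking the space of induced paths. In \emph{Proc. SOSA}, 2021.

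\bibitem{RS} P.~Renjith and N.~Sadagopan. The Steiner tree in $K_{1,r}$-free split graphs: a dichotomy. \emph{Discrete Appl. Math.} 280, 2020.

\bibitem{GM10} N.~Robertson and P.~D. Seymour. Graph minors. X. Obstructions to tree-decomposition. \emph{J. Combin. Theory Ser. B} 52, 1991.

\bibitem{RH} S.~Roy and R.~Hariharasubramanian. Dominating set problem and its variants on split and well-partitioned chordal graphs. arXiv:2612.03983, 2026.

\end{thebibliography}

\end{document}
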